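\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\tl}{\widetilde{\mathcal{L}}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}{\noindent{\textbf{Proof.}}} {$\blacksquare$\vskip \belowdisplayskip}

\begin{document}

\title{Phylogenetic Tree Reconstruction by Maximum Likelihood\\
is as Approximable as Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
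\maketitle

\begin{abstract}
Finding a phylogeny of maximum likelihood is NP-hard, even approximately. We show that, over the class of symmetric substitution models, the log-likelihood has exactly the same approximation threshold as the Steiner tree problem in graphs. In particular, the ratio $\ln 4+\eps<1.39$ is achievable under the Cavender-Farris, Jukes-Cantor and Kimura models. For general time-reversible models, where the best previous ratio was linear in the number of taxa, we obtain $1+\ln(1+\alpha)+\eps$. Here $\alpha$ measures the asymmetry of the model, and the dependence on $\alpha$ is optimal up to lower-order terms. For any fixed model the guarantees persist when rates vary across sites, and they improve to $1+\eps$ when the tree is given.
\end{abstract}

\section{Introduction}

Following Felsenstein~\cite{Fe81}, maximum likelihood has become a standard criterion for choosing an evolutionary tree. Roch~\cite{Ro06} and, independently, Chor and Tuller~\cite{CT06} proved that optimizing it is $\NP$-hard. In fact the log-likelihood cannot be approximated within some constant slightly larger than $1$~\cite{Ro06,CT05}. This leaves the question of how good a tree an efficient algorithm can guarantee. For parsimony much is known, because parsimony is a Steiner tree problem and so inherits the ratio $\ln4+\eps$ of Byrka et al.~\cite{BGRS13}. The same is true of ancestral likelihood under the simplest models~\cite{ACPR10,FG26}. The likelihood itself is a sum over all ancestral states, and it does not split into costs of edges in any evident way.

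Here we show that the sum over ancestral states is no obstacle. For symmetric models, any approximation ratio for Steiner tree carries over to maximum likelihood, and conversely. For time-reversible models we determine, up to lower-order terms, how the best ratio grows with the asymmetry of the model. In particular, we obtain a constant ratio for every fixed general time-reversible (GTR) model, including those with discrete rate categories and invariable sites~\cite{Ya94} that are used in practice.

The proof rests on one inequality. The log-likelihood of a tree can be divided among its edges in such a way that every subset of the taxa is paid for by the edges that connect it, with a correction if the model is asymmetric. The share of an edge is the relative entropy between its posterior and prior transitions. The argument is close in spirit to entropy proofs of the generalized H\"older inequality of Finner~\cite{Fi92}. We combine it with two known devices from the Steiner tree literature: cutting a tree at periodically spaced depths~\cite{WJL96,BD97}, and Zelikovsky's relative greedy algorithm~\cite{Ze96}. Our lower bounds adapt the padding by constant sites of~\cite{TS97,Ro06} and the reduction from set cover to node-weighted Steiner tree (see~\cite{KR95}).

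\textsc{Remark.} The closest earlier work is a recent paper of Foroughmand-Araabi and Goliaei~\cite{FG26}. Building on~\cite{WJL96,ET07} and on a bound for the entropy of the posterior, they give an approximation scheme for a \emph{given} tree under the Cavender-Farris and Jukes-Cantor models. When the tree is unknown they obtain $2\ln4+\eps\approx2.77$ for these models, losing a factor $2$ in a comparison with ancestral likelihood. For GTR models and for rate mixtures their ratio is $n+\eps$ on $n$ taxa, whether or not the tree is given. Our scheme for a given tree follows their outline, with our inequality in place of their entropy bound. Earlier algorithms were restricted to sparse inputs~\cite{CT05} or concerned ancestral likelihood, for which the ratio $2\log_2n$ is known under reversible models~\cite{FGA23}.

\section{Definitions and Results}

Let $\Sigma$ be a set of $q\ge2$ states. Let $Q$ be an irreducible rate matrix on $\Sigma$, reversible with respect to a distribution $\pi$. Write $P_t=e^{tQ}$ and $P_\infty(a,b)=\pi_b$. A \emph{phylogeny} is a tree $T$ whose leaves are the \emph{taxa} $[n]$, together with lengths $\bft=\{t_e\}$ in $[0,\infty]$. The state of one vertex is drawn from $\pi$, and states are then propagated along each edge $e$ by $P_{t_e}$. By reversibility, the choice of the first vertex is irrelevant. Vertices of degree $2$ are always suppressed, by adding the two lengths. Since zero lengths are allowed, every phylogeny is equivalent to a binary one.

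A \emph{character} is a map $\chi:[n]\to\Sigma$, and an \emph{extension} of $\chi$ assigns states to the internal vertices as well. The (modified) log-likelihood of the data $X=\{\chi_i\}_{i=1}^k$ is
\begin{equation*}
\tl(T,\bft)=-\sum_{i=1}^k\ln\prob[\chi_i\,|\,\chi_i(1);T,\bft].
\end{equation*}
For the two-state symmetric (Cavender-Farris) model this is the objective of~\cite{Ro06}. The usual negative log-likelihood exceeds $\tl$ by a nonnegative constant, so all our upper bounds hold for it too. The problem ML is to minimize $\tl$ over $T$ and $\bft$. In \emph{small} ML, a binary tree $T$ is given and only $\bft$ is optimized. Unless it is declared fixed, $Q$ is part of the input, with off-diagonal entries that are integers written in unary. Any fixed rational matrix has this form after a change of time scale.

In the Steiner tree problem (ST), we are given a graph with nonnegative edge weights and a set of terminals, and we seek a lightest subtree containing all terminals. A \emph{$\rho$-approximation algorithm} runs in polynomial time and returns a solution whose value is at most $\rho$ times the optimum $\OPT$. For every $\eps>0$, ST has a $(\ln4+\eps)$-approximation algorithm~\cite{BGRS13}.

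\begin{theorem}\label{theo:1}
For every constant $\rho\ge1$ the following are equivalent.
\begin{enumerate}
\item For every $\eps>0$, ST has a $(\rho+\eps)$-approximation algorithm.
\item For every $\eps>0$, ML with symmetric rate matrices has a $(\rho+\eps)$-approximation algorithm.
\end{enumerate}
In particular, ML has a $(\ln4+\eps)$-approximation algorithm under the Cavender-Farris, Jukes-Cantor and Kimura models.
\end{theorem}

For other models the answer depends on one parameter.
\begin{definition}
The \emph{skew} of $Q$ is
\begin{equation*}
\alpha=\sup\left\{\frac{\ln P_t(b,a)}{\ln P_t(a,b)}\ :\ a\neq b,\ 0<t\le\infty\right\}.
\end{equation*}
\end{definition}
Thus $\alpha\geq1$, with equality exactly when $Q$ is symmetric. The skew is always finite. Indeed, $P_t$ is diagonally conjugate to a positive semidefinite matrix, so for $a\ne b$,
\begin{equation*}
P_t(a,b)P_t(b,a)\le P_t(a,a)P_t(b,b)\le(1-P_t(a,b))(1-P_t(b,a)).
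\end{equation*}
Hence $P_t(a,b)+P_t(b,a)\le1$, and by reversibility
\begin{equation}\label{eq:change}
P_t(a,b)\le\frac{\pi_b}{\pi_a+\pi_b},\qquad
\frac{\ln P_t(b,a)}{\ln P_t(a,b)}=1+\frac{\ln(\pi_b/\pi_a)}{-\ln P_t(a,b)}.
\end{equation}
With $R=\pi_{\max}/\pi_{\min}$, this gives $\alpha\le1+\ln R/\ln(1+1/R)$.

\begin{theorem}\label{theo:2}
Let $A\ge1$ and $\eps>0$ be constants, and consider rate matrices of skew at most $A$.
\begin{enumerate}
\item ML has an approximation algorithm with ratio $\min\{A\ln4,\ 1+\ln(1+A)\}+\eps$.
\item Small ML has a $(1+\eps)$-approximation algorithm.
\item There is an absolute constant $C$ such that, for $A$ large enough, ML has no $(\ln A-C\ln\ln A)$-approximation algorithm unless $\PP=\NP$.
\end{enumerate}
\end{theorem}
For example, if the stationary frequencies are within a factor $2$ of each other, then $\alpha<2.71$ and we obtain the ratio $2.32$, whatever the substitution rates.

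Finally, we allow \emph{rates across sites}. Fix rationals $r_1,\dots,r_J>0$ and a rational distribution $\mu$ on $\{0,\dots,J\}$ with $\mu_j>0$ for $j\ge1$. Each character has an unobserved class $j$ drawn from $\mu$. In class $j\geq1$ all lengths are multiplied by $r_j$, and in class $0$ the state never changes. The probability in the definition of $\tl$ is averaged over the classes.

\begin{theorem}\label{theo:3}
For every fixed $Q$ and every fixed distribution of rates, parts 1 and 2 of Theorem~\ref{theo:2} also hold with rates across sites.
\end{theorem}

Both lower bounds use alphabets that grow with the input. We do not determine the exact threshold of any single fixed model, and we do not treat the molecular clock. The degree of the running time grows quickly with $1/\eps$. However, Claim~\ref{claim:2} below shows that the best spanning tree on the taxa, in the sense of Chow and Liu~\cite{CL68}, already has ratio $1+\alpha$. Under the Cavender-Farris model the optimal cost of a pair of taxa is nondecreasing in their Hamming distance, so a minimum spanning tree for that distance gives a $2$-approximation.

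\section{Proof}

We prove the upper bounds for a slightly more general problem. In \emph{weighted} ML the data are $k$ triples $(\chi_i,r_i,\beta_i)$. The rate $r_i$ belongs to a fixed finite set of positive rationals and multiplies all lengths for the character $\chi_i$. The weight $\beta_i\in[0,1]$ multiplies its term in $\tl$, and need only be computable to polynomially many bits. We require the nonconstant characters to have total weight at least $1$. (If all characters are constant, zero lengths are optimal in every problem considered here, so we exclude this case.)

The theorems follow at once from six propositions, in which $A\geq 1$, $\rho\geq 1$ and $\eps>0$ are constants.

\begin{proposition}\label{prop:1}
If ST has a $\rho$-approximation algorithm, then weighted ML with skew at most $A$ has an $(A\rho+\eps)$-approximation algorithm.
\end{proposition}
\begin{proposition}\label{prop:2}
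Weighted ML with skew at most $A$ has a $(1+\ln(1+A)+\eps)$-approximation algorithm.
\end{proposition}
\begin{proposition}\label{prop:3}
Weighted small ML with skew at most $A$ has a $(1+\eps)$-approximation algorithm.
\end{proposition}
\begin{proposition}\label{prop:4}
Fix $Q$ and a distribution of rates. If weighted ML for $Q$ has a $\rho$-approximation algorithm, then ML with rates across sites has a $(\rho+\eps)$-approximation algorithm. The same holds for small ML.
\end{proposition}
\begin{proposition}\label{prop:5}
If ML with symmetric rate matrices has a $\rho$-approximation algorithm, then ST has a $(\rho+\eps)$-approximation algorithm.
\end{proposition}
\begin{proposition}\label{prop:6}
Part 3 of Theorem~\ref{theo:2} holds.
\end{proposition}

It suffices to obtain each ratio up to a factor $1+O(\eps)$, for small rational $\eps$. Set
\begin{equation*}
\kappa=\lceil3A/\eps\rceil,\qquad K=2^\kappa,\qquad\eta=\frac{\eps\,\pi_{\min}}{8n}.
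\end{equation*}
Taking $t=\infty$ in the definition of the skew gives $\pi_{\min}\ge\pi_{\max}^A\ge q^{-A}$, so $1/\eta$ is polynomially bounded. By~\eqref{eq:change}, a nonconstant character has conditional probability at most $1/(1+\pi_{\min})$ on any phylogeny. Therefore, with or without weights or rates across sites,
\begin{equation}\label{eq:eta}
4n\eta\le\eps\ln(1+\pi_{\min})\le\eps\,\OPT.
\end{equation}

We will use phylogenies $\Phi$ whose leaves are labelled by only some of the taxa, possibly with repetitions. For a label $x$ of $\Phi$, put
\begin{gather*}
L(\Phi)=-\sum_i\beta_i\ln\prob[\text{the leaves of $\Phi$ agree with }\chi_i],\\
\nu(x)=-\sum_i\beta_i\ln\pi_{\chi_i(x)},\qquad L(\Phi|x)=L(\Phi)-\nu(x)\ge0.
\end{gather*}
Let $L^*(S)$ be the minimum of $L(\Phi)$ over phylogenies with leaf set $S$, and let $L^*(S|x)=L^*(S)-\nu(x)$. Deleting leaves amounts to taking a marginal, so it does not increase $L$.

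A \emph{hypertree} is a sequence $S_1,\dots,S_m$ of sets of at least two taxa, with union $[n]$, such that each $S_j$ meets $\{1\}\cup S_1\cup\dots\cup S_{j-1}$ in exactly one taxon $x_j$. Note that the sets $S_j\setminus\{x_j\}$ partition $[n]\setminus\{1\}$. Given phylogenies $\Phi_j$ on the sets $S_j$, identify all leaves that carry the same taxon. If a taxon becomes internal, attach it as a new leaf by an edge of length $0$. By the Markov property, the \emph{glued} phylogeny satisfies
\begin{equation}\label{eq:glue}
\tl=\sum_jL(\Phi_j|x_j).
\end{equation}

Root $T$ at taxon $1$, and count every vertex as being below itself. Let $T[S]$ be the smallest subtree containing $S$. If $S$ is below $u$, let $T[u,S]$ be the union of the paths from $u$ to $S$. Let $d(u,x)$ be the length of the path $T[u,x]$. For weights $w_e$ on the edges, $w(\cdot)$ denotes the total weight of a subtree.

The first of our four claims is the inequality described in the introduction.

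\begin{claim}\label{claim:1}
Suppose that $\tl(T,\bft)<\infty$. There are \emph{charges} $w_e\ge0$ with $w(T)=\tl(T,\bft)$ that have the following properties.
\begin{enumerate}
\item[(a)] If $x\in S$, $|S|\geq2$, and $u$ is the top vertex of $T[S]$, then
\begin{equation*}
L^*(S|x)\le w(T[S])+(\alpha-1)\,w(T[u,x]).
\end{equation*}
\item[(b)] Let $x$ and $S$ be below $u$. Form $\Phi$ from $T[u,S]$ by joining $u$ to a new leaf, labelled $x$, by an edge of length $d(u,x)$. Then
\begin{equation*}
L(\Phi|x)\le w(T[u,S])+\alpha\,w(T[u,x]).
\end{equation*}
\end{enumerate}
\end{claim}
\begin{proof}
In (a) we bound the cost of the restriction of $(T,\bft)$ to $S$. All quantities are then linear in the weights $\beta_i$, and $\alpha$ does not depend on the time scale. So it suffices to treat one character $\chi$ of rate and weight $1$.

For $v\neq1$, let $g_v(a)$ be the probability that the leaves below $v$ agree with $\chi$, given state $a$ at $v$. For an edge $e=(u,v)$, with $u$ the parent, let $m_e(a)=\sum_bP_{t_e}(a,b)g_v(b)$. Let $\sigma$ be the vector of all states, conditioned on the leaves agreeing with $\chi$. Throughout this proof $\E$ refers to $\sigma$. It is a Markov chain on $T$, started from $\sigma_1=\chi(1)$, with transitions $\widehat P_e(a,b)=P_{t_e}(a,b)g_v(b)/m_e(a)$. Define
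\begin{equation*}
w_e=\E\ln\frac{\widehat P_e(\sigma_u,\sigma_v)}{P_{t_e}(\sigma_u,\sigma_v)}
=\E\ln g_v(\sigma_v)-\E\ln m_e(\sigma_u).
\end{equation*}
The first expression is an average of relative entropies, so $w_e\ge0$. At a leaf $v\neq1$ we have $g_v(\sigma_v)=1$. At an internal vertex, $g_v$ is the product of the $m_e$ over the child edges. The sum of the $w_e$ therefore telescopes to $-\ln m_{e_1}(\chi(1))=\tl(T,\bft)$, where $e_1$ is the edge at the root.

Now let $S$ be below $u$. Let $f(a)$ be the unconditioned probability that $S$ agrees with $\chi$, given state $a$ at $u$. Given $\sigma_u=a$, the law of $\sigma$ on $T[u,S]$ is the product of the $\widehat P_e$, while the unconditioned law is the product of the $P_{t_e}$. The former is supported on an event to which the latter gives probability $f(a)$. Their relative entropy is thus at least $-\ln f(a)$. Averaging over $\sigma_u$,
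\begin{equation}\label{eq:key}
\E[-\ln f(\sigma_u)]\le w(T[u,S]).
\end{equation}
Put $b=\chi(x)$ and $d=d(u,x)$. The case $S=\{x\}$ of~\eqref{eq:key} reads
\begin{equation}\label{eq:path}
\E[-\ln P_d(\sigma_u,b)]\le w(T[u,x]).
\end{equation}
Also, by the definition of $\alpha$, every state $a$ with $P_d(a,b)>0$ satisfies
\begin{equation}\label{eq:skew}
-\ln P_d(b,a)\le-\alpha\ln P_d(a,b),\qquad
\ln(\pi_b/\pi_a)\le-(\alpha-1)\ln P_d(a,b).
\end{equation}

In (a) we have $T[S]=T[u,S]$, and the probability that $S$ agrees with $\chi$ given $\chi(x)$ is at least $\pi_af(a)/\pi_b$ for every $a$. In (b), the corresponding probability on $\Phi$ is at least $P_d(b,a)f(a)$ for every $a$. In both cases, take negative logarithms, average over $a=\sigma_u$, and apply \eqref{eq:key}--\eqref{eq:skew}.
\end{proof}

\begin{claim}\label{claim:2}
There is a hypertree consisting of pairs with $\sum_jL^*(S_j|x_j)\le(1+\alpha)\OPT$.
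\end{claim}
\begin{proof}
List the leaves of an optimal phylogeny in depth-first order $y_1=1,y_2,\dots,y_n$, and take $S_j=\{y_j,y_{j+1}\}$. The path from $y_j$ to $y_{j+1}$ first climbs and then descends. By Claim~\ref{claim:1}(a), $L^*(S_j|y_j)$ is at most $\alpha$ times the charge of the climb, plus the charge of the descent. In total, each edge is climbed at most once and descended at most once.
\end{proof}

To do better we use larger sets, obtained as in~\cite{BD97,WJL96}. Let $T$ be binary, and order the two children of each internal vertex $v$. Let $\ell(v)$ be the leaf reached from $v$ by going right once and then always left. For a leaf $v$, let $\ell(v)=v$. The paths $T[v,\ell(v)]$ are edge-disjoint.

Given a residue modulo $\kappa$, \emph{cut} $T$ at all internal vertices whose depth has that residue. This partitions the edges into at most $2n$ \emph{blocks}, with three blocks meeting at each cut vertex. A block $B$ is a binary tree with a top leaf $u_B$ and at most $2^{\kappa-1}$ bottom leaves, hence with at most $K$ leaves. Label each leaf $v$ of $B$ by $\ell(v)$, and put $x_B=\ell(u_B)$. Any choice of lengths $\bft'$ on $T$ turns every block into a phylogeny $\Phi_B$. If we keep only the extensions that give each cut vertex $v$ the state of the taxon $\ell(v)$, we get
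\begin{equation}\label{eq:blocks}
\tl(T,\bft')\le\sum_BL(\Phi_B|x_B).
\end{equation}

\begin{claim}\label{claim:3}
Let $(T,\bft)$ be binary, with $\tl(T,\bft)<\infty$ and charges $w$. For some residue and some lengths $\bft'$,
\begin{equation*}
\sum_BL(\Phi_B|x_B)\le(1+\eps)\tl(T,\bft).
\end{equation*}
Moreover, there is a hypertree of sets of size at most $K$ for which both $\sum_jL^*(S_j|x_j)$ and $\sum_jw(T[S_j])$ are at most $(1+\eps)\tl(T,\bft)$.
\end{claim}
\begin{proof}
Let $p_v=w(T[v,\ell(v)])$. Since $\sum_vp_v\le w(T)$, we can choose the residue so that the $p_v$ of the cut vertices sum to at most $w(T)/\kappa$. Obtain $\bft'$ from $\bft$ by adding $d(v,\ell(v))$ to the length of each of the three edges at each cut vertex $v$. Then $\Phi_B$ is the phylogeny of Claim~\ref{claim:1}(b), with $u=u_B$, $x=x_B$, and $S$ the set of labels of the bottom leaves. Hence
\begin{equation*}
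L(\Phi_B|x_B)\le w(B)+\alpha\,p_{u_B}+\sum_{v\text{ bottom leaf of }B}p_v.
\end{equation*}
Each cut vertex is a top leaf twice and a bottom leaf once. The sum over all blocks is therefore at most $(1+(2\alpha+1)/\kappa)w(T)\le(1+\eps)w(T)$.

For the second statement, process the blocks from the top down. Call a taxon \emph{reached} if it is $1$ or labels a bottom leaf of an earlier block. When $B$ is processed, $x_B$ is reached. If some bottom labels of $B$ are not yet reached, let them form the next set $S_j$ together with $x_j=x_B$. Every taxon is eventually reached, so we obtain a hypertree. Deleting the other leaves of $\Phi_B$ shows that $L^*(S_j|x_j)\le L(\Phi_B|x_B)$. Finally, $T[S_j]$ is contained in the union of $B$ and the paths $T[v,\ell(v)]$ from its leaves. This gives $\sum_jw(T[S_j])\le(1+3/\kappa)w(T)$.
\end{proof}

It remains to optimize phylogenies of bounded size.

\begin{claim}\label{claim:4}
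One can compute in polynomial time a grid $\gcal=\{\delta,2\delta,\dots,t_{\max}\}$, independent of the weights and with $1/\delta$ an integer, that has the following property. The lengths of any phylogeny with at most $K$ leaves can be moved into $\gcal$ while increasing $L$ by at most $\eta/4$.
\end{claim}
\begin{proof}
Let $\lambda=\max_a|Q(a,a)|$. Then
\begin{equation*}
P_{t+s}(a,b)\ge P_t(a,b)P_s(b,b)\geq e^{-\lambda s}P_t(a,b).
\end{equation*}
The spectral gap $\gamma$ of $Q$ is at least $\pi_{\min}/q$. To see this, recall that all positive rates are at least $1$, and apply the Cauchy-Schwarz inequality along a path from the minimum of a test function to its maximum. We also have the standard bound $|P_t(a,b)/\pi_b-1|\le e^{-\gamma t}/\pi_{\min}$.

Round every length below $t_{\max}$ up to $\gcal$, and replace every larger length by $t_{\max}$. By these bounds, polynomially large $1/\delta$ and $t_{\max}$ ensure that, at each of the allowed rates, no transition probability decreases by a factor larger than $\exp(\eta/(8Kk))$. There are at most $2K$ edges, and the total weight is at most $k$.
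\end{proof}

For lengths in $\gcal$, all transition probabilities are at least $\exp(-\mathrm{poly})$. So $L$ can be evaluated to any inverse-polynomial accuracy in polynomial time. By exhaustive search we can therefore find, for every set $S$ with $2\le|S|\le K$, a phylogeny $\Phi_S$ and a rational $\Lambda(S)$ with
\begin{equation*}
L(\Phi_S)\le\Lambda(S)\le L^*(S)+\eta/2.
\end{equation*}
We may assume that $\Lambda(S')\le\Lambda(S)$ whenever $S'\subseteq S$, by replacing $\Phi_{S'}$ with the restriction of the best $\Phi_S$, $S\supseteq S'$. Choose rationals $\hat\nu(x)\in[\nu(x)-\eta/2,\nu(x))$ and put $c(S|x)=\Lambda(S)-\hat\nu(x)$. Then
\begin{equation}\label{eq:c}
0\le L(\Phi_S|x)<c(S|x)\le L^*(S|x)+\eta.
\end{equation}
For a hypertree $\hcal$ of sets of size at most $K$, let $\cost(\hcal)=\sum_jc(S_j|x_j)$. By~\eqref{eq:glue}, gluing the $\Phi_{S_j}$ gives a phylogeny with $\tl\le\cost(\hcal)$. Our task is now to find a cheap hypertree.

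\medskip
\begin{proof} \textbf{(Proposition~\ref{prop:1})}
For every set $S$ with $2\le|S|\le K$ and every binary tree $\tau$ with leaf set $S$, solve the following linear program of constant size:
\begin{equation*}
\text{minimize } y(\tau)\quad\text{subject to}\quad y\ge0,\qquad
y(\tau[S'])\ge c(S'|x)\quad(x\in S'\subseteq S,\ |S'|\ge2).
\end{equation*}
Let $G$ be the union of all the trees $\tau$, weighted by the optimal $y$. The trees share the taxa, which are the terminals, and are otherwise disjoint. This graph has polynomial size.

Consider any Steiner tree of $G$. Remove nonterminal leaves until there are none, and split the tree at the terminals. Each piece lies in a single $\tau$, and equals $\tau[S']$ for its set $S'$ of terminals. Suitably ordered, these sets form a hypertree. By the constraints, its cost is at most the weight of the Steiner tree.

In the other direction, let $(T,\bft)$ be an optimal binary phylogeny, and take the hypertree of Claim~\ref{claim:3}. Let $\tau_j$ be $T[S_j]$ with its vertices of degree $2$ suppressed. Give each edge of $\tau_j$ a weight equal to $\eta$ plus $A$ times the charge of the corresponding path of $T$. For $x\in S'\subseteq S_j$ with $|S'|\geq2$, Claim~\ref{claim:1}(a) and~\eqref{eq:c} show that $\tau_j[S']$ has weight at least
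\begin{equation*}
A\,w(T[S'])+\eta\ge L^*(S'|x)+\eta\ge c(S'|x).
\end{equation*}
So these weights are feasible for the linear program of $\tau_j$. The union of the $\tau_j$ is a Steiner tree with at most $2n$ edges. Its weight in $G$ is thus at most $A(1+\eps)\OPT+2n\eta$, which is at most $A(1+2\eps)\OPT$ by~\eqref{eq:eta}. Running the algorithm for ST on $G$ yields a phylogeny with $\tl\le A\rho(1+2\eps)\OPT$.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:2})}
The cost of a set depends on the taxon from which it is entered, so the greedy algorithm of~\cite{Ze96} needs a modified potential. For each set $S$ with $2\le|S|\le K$, let $a_S\in S$ maximize $\hat\nu$, and call $p(S)=c(S|a_S)>0$ the \emph{price} of $S$. The price $p(\fcal)$ of a family is the sum of the prices of its members. Let $V=\sum_{y\neq1}\hat\nu(y)$. Since the sets $S_j\setminus\{x_j\}$ partition $[n]\setminus\{1\}$, every hypertree satisfies
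\begin{equation}\label{eq:cost}
\cost(\hcal)=V+\sum_{S\in\hcal}\Big(\Lambda(S)-\sum_{y\in S}\hat\nu(y)\Big)
=V+\sum_{S\in\hcal}\Big(p(S)-\sum_{y\in S\setminus\{a_S\}}\hat\nu(y)\Big).
\end{equation}

For a family $\fcal$, define a multigraph on $[n]$ as follows. Every pair $\{x,y\}$ is joined by a \emph{permanent} edge of weight $\Lambda(\{x,y\})-\hat\nu(x)-\hat\nu(y)$. In addition, each $S\in\fcal$ contributes a \emph{star}, with an edge $\{a_S,y\}$ of weight $-\hat\nu(y)$ for every $y\in S\setminus\{a_S\}$. Let $h(\fcal)$ be $V$ plus the weight of a minimum spanning tree of this multigraph. We need four properties of $h$.

(i) \emph{$h\ge0$.} Every edge $\{x,y\}$ has weight at least $-\min\{\hat\nu(x),\hat\nu(y)\}$. Root the spanning tree at $1$ and compare each edge with its lower endpoint.

(ii) \emph{$h$ is nonincreasing and supermodular.} Up to an additive constant, the weight of a minimum spanning tree is the integral over $s$, from a fixed lower limit, of $N_s-1$. Here $N_s$ is the number of components formed by the edges of weight at most $s$. Each $N_s$ is a nonincreasing supermodular function of $\fcal$.

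(iii) \emph{From $\fcal$ one can compute a hypertree of cost at most $h(\fcal)+p(\fcal)$.} Take a minimum spanning tree. Each of its permanent edges gives a pair. Each star that it uses gives a set $S'\subseteq S$, consisting of $a_S$ and the other endpoints of the edges used. Suitably ordered, these sets form a hypertree. Now apply~\eqref{eq:cost} and $\Lambda(S')\le\Lambda(S)$.

(iv) \emph{For $Y=(1+2\eps)\OPT$, we have $h(\emptyset)\le(1+A)Y$, and some family $\hcal^*$ has $h(\hcal^*)+p(\hcal^*)\le Y$.} By~\eqref{eq:cost}, $h(\emptyset)$ is the least cost of a hypertree of pairs. So the first bound follows from Claim~\ref{claim:2}, \eqref{eq:c} and~\eqref{eq:eta}. For the second, let $\hcal^*$ be the hypertree of Claim~\ref{claim:3} for an optimal phylogeny. Its stars form a spanning tree, so $h(\hcal^*)+p(\hcal^*)\le\cost(\hcal^*)\le Y$.

The algorithm starts from $\fcal=\emptyset$. At each step it computes
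\begin{equation*}
\theta=\max_S\frac{h(\fcal)-h(\fcal\cup\{S\})}{p(S)}.
\end{equation*}
If $\theta>1$ it adds a maximizing set to $\fcal$, and otherwise it stops. No set is added twice, so the number of steps is polynomial. By (ii),
\begin{equation*}
h(\fcal)-h(\hcal^*)\le h(\fcal)-h(\fcal\cup\hcal^*)\le\theta\,p(\hcal^*).
\end{equation*}
With (i) and (iv) this gives $h(\fcal)\le\max\{1,\theta\}\,Y$. In particular $h(\fcal)\le Y$ at the end. Moreover, a step that lowers $h$ from $z_0$ to $z_1$ has $\theta\ge\max\{1,z_0/Y\}$, so its price $(z_0-z_1)/\theta$ is at most $\int_{z_1}^{z_0}\min\{1,Y/z\}\,dz$. The final family therefore satisfies
\begin{equation*}
h(\fcal)+p(\fcal)\le\int_0^{(1+A)Y}\min\{1,Y/z\}\,dz=(1+\ln(1+A))\,Y,
\end{equation*}
and we conclude by (iii).
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:3})}
For each of the $\kappa$ residues, use Claim~\ref{claim:4} to minimize $L(\Phi_B|x_B)$ to within $\eta$, separately on each block of the given tree. Return the lengths for the residue with the smallest computed total. By~\eqref{eq:blocks} and Claim~\ref{claim:3}, they satisfy $\tl\le(1+\eps)\OPT+2n\eta\le(1+2\eps)\OPT$.
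\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:4})}
The class of a site is shared by the whole tree. We will show that the posterior distributions of the classes can be guessed, for all sites at once, from a constant number of blocks.

We use the variational formula
\begin{equation}\label{eq:gibbs}
\Psi(z)\equiv-\ln\sum_{j=0}^J\mu_je^{-z_j}=\min_b\Big(\KL(b\|\mu)+\sum_jb_jz_j\Big),
\end{equation}
where the minimum is over distributions and is attained at $b_j\propto\mu_je^{-z_j}$. An \emph{assignment} $\beta$ gives each character $\chi_i$ a distribution $\beta_i$ on the classes, with $\beta_{i0}=0$ if $\chi_i$ is nonconstant. Let $D(\beta)=\sum_i\KL(\beta_i\|\mu)$. Let $\tl_\beta$ be the objective of the weighted instance with triples $(\chi_i,r_j,\beta_{ij})$, $j\geq1$. By~\eqref{eq:gibbs}, the objective with rates across sites is $\min_\beta(D(\beta)+\tl_\beta)$.

Let $(T,\bft)$ be binary and optimal, for either ML or small ML. We construct, without knowing $(T,\bft)$, a polynomial list of assignments that contains a $\beta$ with
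\begin{equation}\label{eq:goal}
D(\beta)+\tl_\beta(T,\bft')\le(1+O(\eps))\OPT\quad\text{for some }\bft'.
\end{equation}
Since $D\geq0$, it then suffices to run the weighted algorithm for every assignment in the list, evaluate each output to within $\eta$, and keep the best.

Apply Claim~\ref{claim:3} to $(T,\bft)$ with its minimizing assignment, and move the lengths of the blocks into $\gcal$. Call the resulting lengths $\bft'$. For $j\geq1$, let $z^B_{ij}$ be the negative log-probability of $\chi_i$ on $\Phi_B$ at rate $r_j$, given the state of the top leaf. Let $z_{ij}=\sum_Bz^B_{ij}$. Set $z_{i0}=0$ if $\chi_i$ is constant and $z_{i0}=\infty$ otherwise. Write $\Psi_i=\Psi(z_{i0},\dots,z_{iJ})$. Then~\eqref{eq:gibbs} and~\eqref{eq:blocks} give
\begin{equation}\label{eq:psi}
\sum_i\Psi_i\le(1+2\eps)\OPT,\qquad
\tl_\beta(T,\bft')\le\sum_i\sum_{j\geq1}\beta_{ij}z_{ij}\quad\text{for every }\beta.
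\end{equation}
Suppose that we have estimates $\hat z_{ij}$ of the $z_{ij}$, $j\ge1$, with error at most $\Delta_i$. Put $\hat z_{i0}=z_{i0}$ and $\beta_{ij}\propto\mu_je^{-\hat z_{ij}}$. By~\eqref{eq:gibbs},
\begin{equation}\label{eq:est}
\KL(\beta_i\|\mu)+\sum_{j\geq1}\beta_{ij}z_{ij}\le\Psi_i+2\Delta_i.
\end{equation}
If $\chi_i$ is nonconstant, $\beta_i$ is unchanged by a common shift of the estimates, so it is enough to estimate the differences $z_{ij}-z_{i1}$.

Let $\omega_B>0$ be the minimum of $1$ and the total length of $\Phi_B$, and let $\Omega=\sum_B\omega_B$. There are constants $c_1>0$ and $C_1\ge1$, depending only on the model and $K$, such that for $j\geq1$:
\begin{enumerate}
\item[(F1)] $z^B_{ij}\ge c_1\omega_B$.
\item[(F2)] If $\chi_i$ is constant on the leaves of $\Phi_B$, then $z^B_{ij}\le C_1\omega_B$. Otherwise $z^B_{ij}\ge-\ln(C_1\omega_B)$.
\item[(F3)] $|z^B_{ij}-z^B_{i1}|\le C_1$.
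\end{enumerate}
To check these, let $\dist$ be the distance in the transition graph of $Q$. Since $Q$ is fixed, Taylor expansion at $0$ and convergence to $\pi$ give, uniformly in $t>0$ and up to constant factors,
\begin{equation*}
P_t(a,b)\asymp\min\{1,t\}^{\dist(a,b)},\qquad
1-P_t(a,a)\asymp-\ln P_t(a,a)\asymp\min\{1,t\}.
\end{equation*}
For (F1), some leaf is at distance at least $\omega_B/(2K)$ from the top leaf. Bound the probability of its state alone, using the second estimate or~\eqref{eq:change}. For (F2), use the constant extension in the first case, and a union bound over the edges in the second. For (F3), the first estimate shows that a change of rate changes the probability of each extension by a bounded factor.

There are at most $q$ distinct constant characters, and for them $z_{ij}\le2nC_1$. We try all values of these $qJ$ numbers on a grid of step $\eta/k$. For the right choice, their errors $\Delta_i$ sum to at most $\eta$.

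Now let $\chi_i$ be nonconstant. Put $g^B_{ij}=z^B_{ij}-z^B_{i1}$ and $C_2=C_1^2e^{C_1/\eps}$. Then
\begin{equation}\label{eq:dich}
|g^B_{ij}|\le C_2\omega_B\qquad\text{or}\qquad|g^B_{ij}|\le\eps\min_{j'\geq1}z^B_{ij'}.
\end{equation}
Indeed, the first alternative holds by (F2) if $\chi_i$ is constant on $\Phi_B$, and by (F3) if $C_1\omega_B\ge e^{-C_1/\eps}$. In the remaining case every $z^B_{ij'}$ is at least $C_1/\eps$ by (F2), and (F3) gives the second alternative.

Let $\bar g^B_{ij}$ be the point of $[-C_2\omega_B,C_2\omega_B]$ closest to $g^B_{ij}$. Draw $N=\lceil(JC_2/(c_1\eps))^2\rceil$ independent blocks $B_1,\dots,B_N$, choosing $B$ with probability $\omega_B/\Omega$. Estimate $z_{ij}-z_{i1}$ by
\begin{equation*}
\frac{\Omega}{N}\sum_{s=1}^N\frac{\bar g^{B_s}_{ij}}{\omega_{B_s}}.
\end{equation*}
This has mean $\sum_B\bar g^B_{ij}$ and standard deviation at most $C_2\Omega/\sqrt N$. By~\eqref{eq:dich}, its bias is at most $\eps\min_{j'\ge1}z_{ij'}$. By (F1) and the definition of $\Psi_i$, we have $c_1\Omega\le\min_{j'\ge1}z_{ij'}\le\Psi_i$. Hence the largest error $\Delta_i$ over all $j$ satisfies
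\begin{equation*}
\E\Delta_i\le\frac{JC_2\Omega}{\sqrt N}+\eps\Psi_i\le2\eps\Psi_i.
\end{equation*}
So for some draw, the errors of the nonconstant characters sum to at most $2\eps\sum_i\Psi_i$. Together with \eqref{eq:psi} and~\eqref{eq:est}, this proves~\eqref{eq:goal}.

The estimates are determined by the data, by $\Omega$, and by $N$ labelled phylogenies with at most $K$ leaves and lengths in $\gcal$. The number $\Omega$ is a multiple of $\delta$ that is at most $2n$, and $N$ is a constant. There are thus polynomially many possibilities, and we list them all.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:5})}
We may assume that the graph is connected and has unit weights. To see this, compute a Steiner tree of weight $W$ at most twice the optimum; we are done if $W=0$. Delete the edges heavier than $W$ and keep the component of the terminals. Round each weight up to a positive multiple of $\eps W$ divided by the number of vertices, and subdivide the edges. This loses a factor of at most $1+2\eps$.

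Let the states be the $q$ vertices of the graph, and let the taxa $[n]$ be the terminals, with $n\geq2$. Put $Q(a,b)=1$ for adjacent vertices and $Q(a,b)=0$ for other distinct vertices. Let $N=q^{\lceil1/\eps\rceil}$. The data consist of the character $\chi(x)=x$ and of $N$ constant characters in state $1$. We may assume that $q$ is large and that $\eps\le1/5$. Since all exit rates are at most $q$,
\begin{equation*}
P_t(a,a)\ge e^{-qt},\qquad P_t(a,b)\le(qt)^{\dist(a,b)},\qquad
P_t(a,b)\ge te^{-qt}\ \text{ for adjacent }a,b.
\end{equation*}

Let $s^*\le q$ be the number of edges of an optimal Steiner tree. Turn this tree into a phylogeny by giving each edge length $1/(qN)$, and attaching internal terminals by edges of length $0$. The constant characters cost at most $s^*$ in total, and $\chi$ costs at most $s^*(\ln(qN)+1)$. So the algorithm returns $(T,\bft)$ with
\begin{equation*}
\tl(T,\bft)\le\rho s^*(\ln(qN)+2)\le q^2.
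\end{equation*}

As in~\cite{Ro06}, the constant characters force all edges to be short. Fix an edge $e$ and let $t=\min\{t_e,1/q\}$. Some leaf is at distance at least $t$ from leaf $1$, and $P_s(1,1)$ is nonincreasing in $s$ by reversibility. So each constant character costs at least $1-P_t(1,1)\ge t/3$. Thus $t\le3q^2/N<1/q$, which means that $t_e\le3q^2/N$.

By dynamic programming~\cite{Sa75}, compute an extension of $\chi$ on $T$ that minimizes the sum $s$, over the edges, of the graph distances between the states of the endpoints. The corresponding shortest paths connect all terminals. They yield a Steiner tree with at most $s$ edges, and in particular $s\ge n-1$. There are at most $q^{n-2}\le q^s$ extensions, each of conditional probability at most $(3q^3/N)^s$. Hence $\tl(T,\bft)\ge s\ln(N/(3q^4))$, and
\begin{equation*}
s\le\rho s^*\,\frac{\ln(qN)+2}{\ln(N/(3q^4))}\le\rho(1+O(\eps))s^*.
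\end{equation*}
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:6})}
Trevisan~\cite{Tr01} showed that, unless $\PP=\NP$, set cover with sets of size at most $B$ cannot be approximated within $\ln B-O(\ln\ln B)$. Fix a large $B$ and let $H=\lceil B\ln B\rceil$. Consider an instance with universe $\{2,\dots,n\}$ and $m$ sets. Its optimum $s^*$ is at least $(n-1)/B$. Add the element $1$ to every set, and let $N=n+m$, which we may take to be at least $8$.

The states are the $m$ sets, the $n$ elements, and $N$ dummy states. Let $\pi$ be proportional to $1$ on sets, to $N^H$ on elements, and to $N^{2H-1}$ on dummy states. Then $\pi_b\le1/N$ for all $b$, and $\pi_b\le N^{-H}$ unless $b$ is a dummy state. Let $G$ be the rate matrix whose only nonzero off-diagonal entries are
\begin{equation*}
G(F,x)=N^{-1},\qquad G(x,F)=N^{-H-1}\qquad\text{for each set $F$ and each }x\in F.
\end{equation*}
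It is reversible with respect to $\pi$, and its exit rates are at most $1$. Let $\Pi$ be the matrix with all rows equal to $\pi$, and let $Q=G+\Pi-I$. This matrix is irreducible and reversible. After a change of time scale, its entries are integers of size $N^{O(H)}$, which is polynomial. Since $G\Pi=\Pi G=0$,
\begin{equation}\label{eq:reset}
P_t=e^{-t}e^{tG}+(1-e^{-t})\Pi.
\end{equation}
For $a\ne b$, the entry $e^{tG}(a,b)$ is at most the expected number of jumps into $b$, which is at most $t/N$. Hence $P_t(a,b)\le2/N$. By~\eqref{eq:change}, the skew is at most $1+(2H-1)\ln N/\ln(N/2)\le4H$.

The data consist of the single character $\chi(x)=x$ on the taxa $[n]$. Given an optimal cover, join a vertex in state $1$ to one vertex for each set of the cover. Join each taxon $x\geq2$ to the vertex of a set containing it. Give these edges length $1$, and attach taxon $1$ to the first vertex by an edge of length $0$. By~\eqref{eq:reset}, $P_1(a,b)\ge e^{-2}G(a,b)$ for $a\ne b$. So
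\begin{equation*}
\OPT\le s^*\big((H+1)\ln N+2\big)+(n-1)(\ln N+2)\le(H+2+2B)\,s^*\ln N.
\end{equation*}

For the converse, call a transition from $a$ to $b\neq a$ \emph{costly} in two cases: if $b$ is a set, or if $b$ is an element and $a$ is not a set containing $b$. Under $G$, a costly transition requires a jump into a set. Such jumps occur at total rate at most $mN^{-H-1}\le N^{-H}$. By~\eqref{eq:reset}, a costly transition therefore has probability at most $2N^{-H}\le N^{-(H-1)}$, whatever the length of the edge.

Given any phylogeny $(T,\bft)$, compute by dynamic programming an extension of $\chi$ with the least number $s$ of costly edges, directing all edges away from taxon $1$. For each costly edge, select the set that it enters, or some set containing the element that it enters. The selected sets form a cover. Indeed, consider the first vertex in state $x\ge2$ on the path from taxon $1$ to taxon $x$. Either it is entered by a costly edge, or it is entered from a set $F\ni x$. In the latter case, the first vertex of the path in state $F$ is entered by a costly edge.

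We thus obtain a cover of size at most $s$, and in particular $n-1\le Bs$. There are at most $(2N)^{n-2}\le N^{2Bs}$ extensions, each of conditional probability at most $N^{-(H-1)s}$. Hence $\tl(T,\bft)\ge(H-1-2B)\,s\ln N$.

A $\rho$-approximation algorithm for ML with skew at most $4H$ therefore approximates set cover within
\begin{equation*}
\rho\,\frac{H+2+2B}{H-1-2B}=\rho\left(1+O\left(\frac1{\ln B}\right)\right).
\end{equation*}
Unless $\PP=\NP$, this forces $\rho\ge\ln B-O(\ln\ln B)$. Given $A$, take the largest $B$ with $4H\le A$. Then $\ln B=\ln A-O(\ln\ln A)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPR10}
N. Alon, B. Chor, F. Pardi, and A. Rapoport,
``Approximate maximum parsimony and ancestral maximum likelihood,''
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.,} vol. 7, pp. 183-187, 2010.

\bibitem{BD97}
A. Borchers and D.-Z. Du,
``The $k$-Steiner ratio in graphs,''
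\emph{SIAM J. Comput.,} vol. 26, pp. 857-869, 1997.

\bibitem{BGRS13}
J. Byrka, F. Grandoni, T. Rothvo{\ss}, and L. Sanit\`a,
``Steiner tree approximation via iterative randomized rounding,''
\emph{J. ACM,} vol. 60, article 6, 2013.

\bibitem{CT05}
B. Chor and T. Tuller,
``Maximum likelihood of evolutionary trees: hardness and approximation,''
\emph{Bioinformatics,} vol. 21, suppl. 1, pp. i97-i106, 2005.

\bibitem{CT06}
B. Chor and T. Tuller,
``Finding a maximum likelihood tree is hard,''
\emph{J. ACM,} vol. 53, pp. 722-744, 2006.

\bibitem{CL68}
C. K. Chow and C. N. Liu,
``Approximating discrete probability distributions with dependence trees,''
\emph{IEEE Trans. Inform. Theory,} vol. 14, pp. 462-467, 1968.

\bibitem{ET07}
I. Elias and T. Tuller,
``Reconstruction of ancestral genomic sequences using likelihood,''
\emph{J. Comput. Biol.,} vol. 14, pp. 216-237, 2007.

\bibitem{Fe81}
J. Felsenstein,
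``Evolutionary trees from DNA sequences: a maximum likelihood approach,''
\emph{J. Mol. Evol.,} vol. 17, pp. 368-376, 1981.

\bibitem{Fi92}
H. Finner,
``A generalization of H\"older's inequality and some probability inequalities,''
\emph{Ann. Probab.,} vol. 20, pp. 1893-1901, 1992.

\bibitem{FG26}
M.-H. Foroughmand-Araabi and S. Goliaei,
``Small maximum likelihood on fixed Cavender-Farris-Neyman trees: an approximation scheme and limits to fully polynomial approximation,''
arXiv:2611.15784, 2026.

\bibitem{FGA23}
M.-H. Foroughmand-Araabi, S. Goliaei, and K. Alishahi,
``An approximation algorithm for ancestral maximum-likelihood and phylogeography inference problems under time reversible Markov evolutionary models,''
preprint, 2023.

\bibitem{KR95}
P. Klein and R. Ravi,
``A nearly best-possible approximation algorithm for node-weighted Steiner trees,''
\emph{J. Algorithms,} vol. 19, pp. 104-115, 1995.

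\bibitem{Ro06}
S. Roch,
``A short proof that phylogenetic tree reconstruction by maximum likelihood is hard,''
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.,} vol. 3, pp. 92-94, 2006.

\bibitem{Sa75}
D. Sankoff,
``Minimal mutation trees of sequences,''
\emph{SIAM J. Appl. Math.,} vol. 28, pp. 35-42, 1975.

\bibitem{Tr01}
L. Trevisan,
``Non-approximability results for optimization problems on bounded degree instances,''
In: \emph{Proceedings of the 33rd ACM Symposium on Theory of Computing,} pp. 453-461, 2001.

\bibitem{TS97}
C. Tuffley and M. Steel,
``Links between maximum likelihood and maximum parsimony under a simple model of site substitution,''
\emph{Bull. Math. Biol.,} vol. 59, pp. 581-607, 1997.

\bibitem{WJL96}
L. Wang, T. Jiang, and E. L. Lawler,
``Approximation algorithms for tree alignment with a given phylogeny,''
\emph{Algorithmica,} vol. 16, pp. 302-315, 1996.

\bibitem{Ya94}
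Z. Yang,
``Maximum likelihood phylogenetic estimation from DNA sequences with variable rates over sites: approximate methods,''
\emph{J. Mol. Evol.,} vol. 39, pp. 306-314, 1994.

\bibitem{Ze96}
A. Zelikovsky,
\emph{Better Approximation Bounds for the Network and Euclidean Steiner Tree Problems,}
Technical Report CS-96-06, University of Virginia, 1996.

\end{thebibliography}
\end{document}
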